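\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\sD{{\mathfrak D}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\loc{{\rm loc}}
\def\ess{{\rm ess}}

\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\sgn{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of left-definite Sturm-Liouville operators]
{A short proof of a sharp eigenvalue estimate for left-definite Sturm-Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A singular left-definite Sturm-Liouville operator $JA$ whose weight changes sign once is compared with the associated definite operator $A$. By a theorem of Behrndt, M\"ows and Trunk, for a gap $(a,b)\subset(0,\infty)$ in the essential spectrum of $A$ the eigenvalue counts of $A$ in $(a,b)$ and of $JA$ in $(-b,-a)\cup(a,b)$ agree up to an error of three. A short proof is given, based on the observation that the square of $A^{-1/2}JA^{-1/2}$ differs from $A^{-2}$ by an operator of rank at most two. The proof lowers the error to two, and the harmonic oscillator shows that this is best possible.
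\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the eigenvalues of the Sturm-Liouville expressions
\begin{equation}\label{expr}
\tau=\frac1r\left(-\frac{d}{dx}\,p\,\frac{d}{dx}+q\right)
\quad\text{and}\quad
\ell=\frac1{|r|}\left(-\frac{d}{dx}\,p\,\frac{d}{dx}+q\right)
\end{equation}
on the real line, where the weight $r$ is negative to the left and positive to the right of a point $c$. Let $A$ be the maximal operator of the {\it definite} expression $\ell$ in $L^2_{|r|}(\dR)$ and let $Jf=(\sgn r)f$, so that $JA$ is the maximal operator of the {\it indefinite} expression $\tau$. We deal with the {\it left-definite} case, in which $A$ is selfadjoint and $\min\sigma(A)>0$.

The general theory of such problems can be found in \cite{CL89,KWZ04,Z05}. Behrndt, M\"ows and Trunk proved in \cite[Theorem~4.1]{BMT11} that for $0\leq a<b$ with $(a,b)\cap\sigma_\ess(A)=\emptyset$ the number $n_A(a,b)$ of eigenvalues of $A$ in $(a,b)$ and the corresponding number $n_{JA}(-b,-a)+n_{JA}(a,b)$ for $JA$ are either both infinite or at distance at most three. They compare $A$ and $JA$ with Dirichlet operators on the two half-lines, identify eigenvalues with zeros and poles of a combination of Titchmarsh-Weyl coefficients, and derive the interlacing of these zeros and poles from a representation by a Nevanlinna function. Later work treats eigenvalues in gaps by perturbation theory in Krein spaces. We refer to \cite{BMT14} for the stability of their finiteness, to \cite{BLMMT16,BMT16} for sharp bounds under rank one perturbations with applications to Sturm-Liouville operators, and to \cite{BSTT} for problems which need not be left-definite.

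Our aim is a short proof of the theorem from \cite{BMT11} in the stronger form
\begin{equation*}
\bigl|n_A(a,b)-\bigl(n_{JA}(-b,-a)+n_{JA}(a,b)\bigr)\bigr|\leq 2.
\end{equation*}
Only the moduli of the eigenvalues of $JA$ enter this inequality, which suggests passing to squares. The reciprocals of these eigenvalues are the nonzero eigenvalues of the bounded selfadjoint operator $T=A^{-1/2}JA^{-1/2}$, and
\begin{equation*}
T^2-A^{-2}=A^{-1/2}\bigl(JA^{-1}J-A^{-1}\bigr)A^{-1/2}.
\end{equation*}
The middle factor has rank at most two, because $AJf=JAf$ whenever $f$ and $pf'$ vanish at $c$. Hence the eigenvalue counts of $T^2$ and $A^{-2}$ differ by at most two, and this is the assertion. No half-line operators, Titchmarsh-Weyl coefficients, Nevanlinna functions or Krein spaces are needed.

The tools are classical. The passage from $JA$ to $T$ is the usual symmetrization of a left-definite problem by its energy inner product; cf.\ \cite{L54} for the abstract principle. The use of functions with vanishing Cauchy data at $c$ comes from Glazman's decomposition method, see \cite{CL89} and the proof of \cite[Lemma~2.2]{BMT11}. The effect of a finite rank perturbation on eigenvalue counts is described in \cite[\S\,9.3, Theorem~3]{BS}, a result which is also used in \cite{BMT11} and is reproved below. What is added here is the direct comparison of $T^2$ with $A^{-2}$. We are not aware of an earlier source for this comparison or for the constant two.

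Section~\ref{prelim} fixes the assumptions and recalls two standard facts, and Section~\ref{secT} contains the two properties of $T$ that are needed. The estimate is Theorem~\ref{main} in Section~\ref{gaps}. Everything after its proof is supplementary: we recover the results of \cite{BMT11} on gaps of the essential spectrum and on the eigenvalue count for symmetric coefficients, and in Section~\ref{example} we show that our constants cannot be lowered.

\section{Preliminaries on Sturm-Liouville operators and finite rank perturbations}\label{prelim}

In \eqref{expr} the functions $r$, $p^{-1}$, $q$ are real and belong to $L^1_\loc(\dR)$, and $p>0$ almost everywhere. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_{|r|}(\dR)=L^2(\dR,|r|\,dx)$. The operator $Af=\ell f$ has the domain
\begin{equation*}
\sD=\bigl\{f\in L^2_{|r|}(\dR): f,\,pf'\in AC_\loc(\dR),\ \ell f\in L^2_{|r|}(\dR)\bigr\}.
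\end{equation*}
Our standing assumptions are those of \cite{BMT11}:
\begin{itemize}
\item[{\rm (I)}] For some $c\in\dR$ one has $r<0$ a.e.\ on $(-\infty,c)$ and $r>0$ a.e.\ on $(c,\infty)$.
\item[{\rm (II)}] $A=A^*$ and $\min\sigma(A)>0$.
\end{itemize}
The operator $Jf=(\sgn r)f$ satisfies $J=J^*=J^{-1}$, and $\dom JA=\sD$. For a closed operator $S$ we denote by $\sigma_\ess(S)$ the set of $\lambda\in\dC$ for which $S-\lambda$ is not Fredholm, and by $n_S(a,b)\in\{0,1,\dots,\infty\}$ the number of eigenvalues of $S$ in $(a,b)$. If $S$ is selfadjoint, $E_S$ is its spectral measure.

All eigenspaces of $A$ and $JA$ are one-dimensional. Indeed, an eigenfunction of either operator for the eigenvalue $\lambda$ solves $\ell f=\lambda f$ on $(c,\infty)$, and it is determined by its restriction to this interval, by uniqueness for the initial value problem. Since $A$ is selfadjoint, $\ell$ is in the limit point case at $\infty$, so this equation has at most one linearly independent solution in $L^2_{|r|}(c,\infty)$; see \cite[Sections~9.1 and 9.2]{Te}.

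The second standard fact is the following; cf.\ \cite[\S\,9.3, Theorem~3]{BS}. Dimensions are allowed to be infinite.

\begin{lemma}\label{ranklemma}
Let $X$ and $Y$ be bounded selfadjoint operators in a Hilbert space with $\dim\ran(X-Y)\leq k<\infty$. Then for every open interval $\Delta$
\begin{equation*}
\dim\ran E_X(\Delta)\leq\dim\ran E_Y(\Delta)+k.
\end{equation*}
\end{lemma}

\begin{proof}
As $X$ and $Y$ are bounded, we may assume that $\Delta=(m-d,m+d)$ is bounded. If the inequality fails, a dimension count gives $u\neq0$ in $\ran E_X(\Delta)$ with $E_Y(\Delta)u=0$ and $Xu=Yu$. The spectral theorem then yields the contradiction
\begin{equation*}
d\|u\|\leq\|(Y-m)u\|=\|(X-m)u\|<d\|u\|.\qedhere
\end{equation*}
\end{proof}

\section{The operator $T$}\label{secT}

By condition (II) the operator $K:=A^{-1/2}$ is bounded, selfadjoint and injective. Hence
\begin{equation*}
T:=KJK\qquad\text{and}\qquad C:=JA^{-1}J-A^{-1}
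\end{equation*}
are bounded and selfadjoint in $L^2_{|r|}(\dR)$, and
\begin{equation}\label{square}
T^2-A^{-2}=KCK.
\end{equation}

\begin{proposition}\label{Tprop}
Under conditions {\rm (I)} and {\rm (II)} we have
\begin{itemize}
\item[{\rm (i)}] $\dim\ker(JA-\lambda)=\dim\ker(T-\lambda^{-1})$ for all $\lambda\neq0$;
\item[{\rm (ii)}] $\dim\ran(T^2-A^{-2})\leq\dim\ran C\leq2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A function $f$ belongs to $\ker(JA-\lambda)$ if and only if $f=\lambda K^2Jf$. Every such $f$ lies in $\ran K$, and for $f=Ku$ the equation is equivalent to $u=\lambda Tu$, since $K$ is injective. Thus $K$ maps $\ker(T-\lambda^{-1})$ bijectively onto $\ker(JA-\lambda)$.

(ii) Let $g\in L^2_{|r|}(\dR)$ be such that $f=A^{-1}g$ satisfies
\begin{equation}\label{cauchy}
f(c)=(pf')(c)=0.
\end{equation}
Then $Jf$ and $p(Jf)'=(\sgn r)pf'$ have no jump at $c$ and are therefore locally absolutely continuous. Moreover, $\ell(Jf)=Jg$ on both sides of $c$. Hence $Jf\in\sD$ and $AJf=Jg$, so that $JA^{-1}Jg=f=A^{-1}g$, that is, $Cg=0$. Since \eqref{cauchy} consists of two linear conditions on $g$, the kernel of $C$ has codimension at most two. Now (ii) follows from \eqref{square}.
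\end{proof}

\section{Counting eigenvalues in gaps of the essential spectrum}\label{gaps}

We can now prove \cite[Theorem~4.1]{BMT11} with two in place of three.

\begin{theorem}\label{main}
Let conditions {\rm (I)} and {\rm (II)} be satisfied, let $0\leq a<b\leq\infty$, and suppose that $(a,b)\cap\sigma_\ess(A)=\emptyset$. Then $n_A(a,b)$ and $n_{JA}(-b,-a)+n_{JA}(a,b)$ are either both infinite, or they are both finite and
\begin{equation}\label{estimate}
\bigl|n_A(a,b)-\bigl(n_{JA}(-b,-a)+n_{JA}(a,b)\bigr)\bigr|\leq2.
\end{equation}
\end{theorem}

\begin{proof}
The open interval $\Delta:=\{\lambda^{-2}:a<\lambda<b\}$ contains no essential spectrum of $A^{-2}$, and hence none of its finite rank perturbation $T^2$. For both operators the spectral subspace of $\Delta$ is therefore the orthogonal sum of eigenspaces, namely of
\begin{equation*}
\begin{split}
\ker(A^{-2}-\lambda^{-2})&=\ker(A-\lambda),\\
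\ker(T^2-\lambda^{-2})&=\ker(T+\lambda^{-1})\oplus\ker(T-\lambda^{-1}),
\end{split}
\end{equation*}
respectively, where $a<\lambda<b$. As the eigenspaces of $A$ and $JA$ are one-dimensional, Proposition~\ref{Tprop}~(i) gives
\begin{equation}\label{counts}
\begin{split}
\dim\ran E_{A^{-2}}(\Delta)&=n_A(a,b),\\
\dim\ran E_{T^2}(\Delta)&=n_{JA}(-b,-a)+n_{JA}(a,b).
\end{split}
\end{equation}
By Proposition~\ref{Tprop}~(ii), Lemma~\ref{ranklemma} applies with $k=2$ to $A^{-2}$ and $T^2$ in either order. This proves the theorem.
\end{proof}

The proof did not require that $(-b,-a)$ and $(a,b)$ are gaps in $\sigma_\ess(JA)$. This fact, which is noted in \cite{BMT11}, is also a consequence of \eqref{square}.

\begin{proposition}\label{essprop}
Under conditions {\rm (I)} and {\rm (II)} the set $\sigma_\ess(JA)$ is real and
\begin{equation*}
\sigma_\ess(A)=\bigl\{|\lambda|:\lambda\in\sigma_\ess(JA)\bigr\}.
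\end{equation*}
\end{proposition}

\begin{proof}
The operator $A^{-1}J$ maps $L^2_{|r|}(\dR)$ bijectively onto $\sD$, so $JA-\lambda$ is Fredholm if and only if $(JA-\lambda)A^{-1}J=I-\lambda K(KJ)$ is. A bounded operator is Fredholm precisely when it is invertible modulo compact operators, and in any unital algebra $1-xy$ is invertible if and only if $1-yx$ is. Hence $JA-\lambda$ is Fredholm if and only if $I-\lambda(KJ)K=I-\lambda T$ is, and $\sigma_\ess(JA)$ consists of the reciprocals of the nonzero points of $\sigma_\ess(T)\subset\dR$. It remains to observe that
\begin{equation*}
\bigl\{t^2:t\in\sigma_\ess(T)\bigr\}=\sigma_\ess(T^2)=\sigma_\ess(A^{-2}).\qedhere
\end{equation*}
\end{proof}

For intervals which begin below the spectrum of $A$ the signs of the eigenvalues of $C$ lead to a better bound.

\begin{theorem}\label{lowest}
If $a<\min\sigma(A)$ in Theorem~{\rm\ref{main}} and $n_A(a,b)$ is finite, then
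\begin{equation}\label{estimate1}
\bigl|n_A(a,b)-\bigl(n_{JA}(-b,-a)+n_{JA}(a,b)\bigr)\bigr|\leq1.
\end{equation}
\end{theorem}

\begin{proof}
Let $X,Y$ be the operators $T^2,A^{-2}$ in either order, so that $X-Y=\pm KCK$. Let $\Delta$ be as in \eqref{counts} and put $t=\inf\Delta$. The norms of $X$ and $Y$ are at most $\|K\|^4=(\min\sigma(A))^{-2}<\sup\Delta$, and hence $E_Y(\Delta)=E_Y((t,\infty))$.

Since $JCJ=-C$, the operator $C$ has equally many positive and negative eigenvalues, counted with multiplicity, and thus at most one of each sign. Consequently there is a vector $w$ such that $(Xu,u)\leq(Yu,u)$ whenever $(Ku,w)=0$. If $\dim\ran E_X(\Delta)>\dim\ran E_Y(\Delta)+1$, we can choose $u\neq0$ in $\ran E_X(\Delta)$ with $E_Y(\Delta)u=0$ and $(Ku,w)=0$. Then
\begin{equation*}
t\|u\|^2<(Xu,u)\leq(Yu,u)\leq t\|u\|^2,
\end{equation*}
which is impossible. In view of \eqref{counts} this proves \eqref{estimate1}.
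\end{proof}

Theorem~\ref{lowest} needs no symmetry of the coefficients. It reduces to the counting formula of \cite[Theorem~4.4]{BMT11} under the following additional condition:
\begin{itemize}
\item[{\rm (III)}] $c=0$, the weight $r$ is odd, and $p$ and $q$ are even.
\end{itemize}

\begin{corollary}
In the situation of Theorem~{\rm\ref{lowest}} let {\rm (III)} hold and put $n=n_A(a,b)$. Then $n_{JA}(-b,-a)=n_{JA}(a,b)$, and this number is $n/2$ for even $n$ and one of $(n\pm1)/2$ for odd $n$.
\end{corollary}

\begin{proof}
The reflection $f\mapsto f(-\,\cdot)$ commutes with $A$ and anticommutes with $J$, so it maps $\ker(JA-\lambda)$ onto $\ker(JA+\lambda)$. This gives the first claim, and \eqref{estimate1} becomes $|n-2n_{JA}(a,b)|\leq1$.
\end{proof}

\section{Example: the harmonic oscillator}\label{example}

Let $r(x)=\sgn x$, $p(x)=1$ and $q(x)=x^2$. Then $A$ is selfadjoint with purely discrete spectrum $\{1,3,5,\dots\}$, and conditions (I)--(III) hold. The eigenvalues of $JA$ are found by the usual matching of parabolic cylinder functions. The solution $U(\nu,\cdot)$ of $y''=(z^2/4+\nu)y$ which decays as $z\to+\infty$ has the initial values
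\begin{equation*}
U(\nu,0)=\frac{\sqrt\pi}{2^{\nu/2+1/4}\,\Gamma(\frac34+\frac\nu2)},\qquad
U'(\nu,0)=-\frac{\sqrt\pi}{2^{\nu/2-1/4}\,\Gamma(\frac14+\frac\nu2)};
\end{equation*}
see \cite[(12.2.6), (12.2.7)]{NIST}. The square integrable solutions of $\tau f=\lambda f$ on $(0,\infty)$ and on $(-\infty,0)$ are the multiples of
\begin{equation*}
h(x)=U\bigl(-\tfrac\lambda2,\sqrt2\,x\bigr)\qquad\text{and}\qquad
k(x)=U\bigl(\tfrac\lambda2,-\sqrt2\,x\bigr),
\end{equation*}
respectively. Hence $\lambda$ is an eigenvalue of $JA$ if and only if the Cauchy data of $h$ and $k$ at $0$ are proportional. The reflection formula for the Gamma function gives
\begin{equation*}
\begin{split}
h(0)k'(0)-h'(0)k(0)
&=\frac{\sqrt2\,\pi}{\Gamma(\frac{3-\lambda}4)\Gamma(\frac{1+\lambda}4)}
 +\frac{\sqrt2\,\pi}{\Gamma(\frac{1-\lambda}4)\Gamma(\frac{3+\lambda}4)}\\
&=\sqrt2\Bigl(\sin\frac{\pi(1+\lambda)}4+\sin\frac{\pi(1-\lambda)}4\Bigr)
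=2\cos\frac{\pi\lambda}4,
\end{split}
\end{equation*}
so the eigenvalues of $JA$ are $\pm2,\pm6,\pm10,\dots$. We obtain the following counts.
\begin{equation*}
\begin{array}{c|cccc}
(a,b)&(2,6)&(1,3)&(0,2)&(0,3)\\ \hline
n_A(a,b)&2&0&1&1\\
n_{JA}(-b,-a)+n_{JA}(a,b)&0&2&0&2
\end{array}
\end{equation*}
The first two intervals show that the bound in \eqref{estimate} is attained with either sign of the difference, and the last two show the same for \eqref{estimate1}.

\begin{thebibliography}{99}

\bibitem{BLMMT16}
J.~Behrndt, L.~Leben, F.~Mart\'{\i}nez Per\'{\i}a, R.~M\"ows, and C.~Trunk,
Sharp eigenvalue estimates for rank one perturbations of nonnegative operators in Krein spaces,
J. Math. Anal. Appl. 439 (2016), 864--895.

\bibitem{BMT11}
J.~Behrndt, R.~M\"ows, and C.~Trunk,
Eigenvalue estimates for singular left-definite Sturm-Liouville operators,
J. Spectr. Theory 1 (2011), 327--347. Statements are numbered as in arXiv:1012.4195.

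\bibitem{BMT14}
J.~Behrndt, R.~M\"ows, and C.~Trunk,
On finite rank perturbations of selfadjoint operators in Krein spaces and eigenvalues in spectral gaps,
Complex Anal. Oper. Theory 8 (2014), 925--936.

\bibitem{BMT16}
J.~Behrndt, R.~M\"ows, and C.~Trunk,
Eigenvalue estimates for operators with finitely many negative squares,
Opuscula Math. 36 (2016), 717--734.

\bibitem{BSTT}
J.~Behrndt, P.~Schmitz, G.~Teschl, and C.~Trunk,
Perturbation and spectral theory for singular indefinite Sturm-Liouville operators,
arXiv:2308.00464.

\bibitem{BS}
M.\,S.~Birman and M.\,Z.~Solomjak,
Spectral Theory of Self-Adjoint Operators in Hilbert Space,
Reidel, Dordrecht, 1987.

\bibitem{CL89}
B.~\'Curgus and H.~Langer,
A Krein space approach to symmetric ordinary differential operators with an indefinite weight function,
J. Differential Equations 79 (1989), 31--61.

\bibitem{KWZ04}
Q.~Kong, H.~Wu, and A.~Zettl,
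Singular left-definite Sturm-Liouville problems,
J. Differential Equations 206 (2004), 1--29.

\bibitem{L54}
P.\,D.~Lax,
Symmetrizable linear transformations,
Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{NIST}
F.\,W.\,J.~Olver, D.\,W.~Lozier, R.\,F.~Boisvert, and C.\,W.~Clark (eds.),
NIST Handbook of Mathematical Functions,
Cambridge University Press, Cambridge, 2010.

\bibitem{Te}
G.~Teschl,
Mathematical Methods in Quantum Mechanics, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2014.

\bibitem{Z05}
A.~Zettl,
Sturm-Liouville Theory,
Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
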